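\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\title{\textbf{Fatou's lemma for stochastic integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In general semimartingale markets, limits of trading strategies are built from convex combinations, and this ties the theory to convex constraints. We show that convexity is not needed. Suppose that predictable switching among nonnegative semimartingales $X^n$ yields no unbounded profit with bounded risk. Then their lower Fatou limit is an Émery limit of such switchings, net of consumption, so that stochastic integrals converge for every bounded predictable integrand. If $X^n=x+\int_0^\cdot H^n\,dS$, then the $H^n$ converge along a predictable random subsequence, modulo redundant positions, to an integrand $H$ with $\liminf_n\int_0^\cdot H^n\,dS\le\int_0^\cdot H\,dS$. We deduce the closedness theorem of Delbaen and Schachermayer, an optional decomposition theorem, and the existence of minimal superhedges, for arbitrary semimartingales under nonconvex constraints.
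\end{abstract}

\section{Introduction}

Föllmer and Kramkov \cite{FK97} introduced Fatou limits in order to hedge under portfolio constraints. When a sequence $(X^n)$ of processes Fatou converges along a dense set of times $\mathscr T$, its limit is
\[
\widetilde X=\liminf_{s\downarrow\cdot,\ s\in\mathscr T}\ \liminf_{n\to\infty}X^n_s .
\]
The usual way to use such limits has two steps. One passes to convex combinations of a sequence of wealth processes to make them converge, and then shows that the limit is dominated by a stochastic integral. Variants of this scheme underlie the fundamental theorem of asset pricing \cite{DS94,DS98}, the optional decomposition theorem \cite{Kra96,FK97}, and the compactness principles of \cite{DS99,Kar13,CS16,Mel24}.

The scheme has two drawbacks. The first is that the resulting convergence is weak. Czichowsky and Schachermayer \cite{CS16} obtain convergence of the integrals $\int Y\,dX^n$, after convex combinations, for integrands of finite variation. Melnikov \cite{Mel25} reaches continuous semimartingale integrands under a convex boundedness condition, and shows that continuity cannot be dropped. The second drawback is that convex combinations violate nonconvex constraints, such as integer positions or a cap on the number of assets held. In discrete time one can avoid them by using the random subsequences of Kabanov and Stricker \cite{KS01}. We know of no substitute for that device in general continuous-time markets.

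We address both drawbacks by replacing convex combinations with \emph{predictable switching}: at each instant one follows exactly one of the $X^n$, or none. Our main result (Theorem \ref{thm:main}) says that switchings of nonnegative semimartingales, net of consumption, converge to $\widetilde X$ in the Émery topology. Apart from bounded initial values, the only hypothesis is that switching creates no unbounded profit with bounded risk. No convergence of $(X^n)$ is assumed. For integrals with respect to a fixed $\R^d$-valued semimartingale $S$ this yields a Fatou lemma (Theorem \ref{thm:fatou}):
\[
\liminf_{n\to\infty}\int_0^\cdot H^n\,dS\le\int_0^\cdot H\,dS,
\qquad H_t(\omega)=\lim_{j\to\infty}H^{n_j(\omega,t)}_t(\omega).
\]
Here the indices $n_j\to\infty$ are predictable, and positions are taken modulo those which produce no gains or losses. Since $H$ is a pointwise cluster point, it obeys any closed constraint obeyed by the $H^n$. Theorem \ref{thm:hedge} draws the consequences for hedging. It applies even to markets whose convexification admits arbitrage, where no dual variables exist. With no constraints, it gives a new proof of the closedness theorem behind the fundamental theorem of asset pricing. That proof uses neither Komlós's lemma nor a deflator.

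Nonconvex problems have been treated before in special settings. For discrete time, see \cite{PPR17,GK18}. In Brownian filtrations, Peng's monotonic limit theorem \cite{Pen99} gives minimal square-integrable supersolutions of constrained backward equations; minimal supersolutions are studied further in \cite{DHK13,HKM14}. For general semimartingales, Czichowsky and Schweizer \cite{CS11} characterize closedness of constrained integrals in the Émery topology. Their result presupposes the strong convergence that we have to produce. The form of Theorem \ref{thm:fatou} recalls Fatou's lemma in several dimensions \cite{Art79}. Ideas borrowed for the proof are credited in \S\ref{sec:proof}.

Notation is fixed in \S\ref{sec:notation}. The results are stated in \S\ref{sec:main}, where we also derive their consequences. The two main theorems are proved in \S\ref{sec:proof}. The examples of \S\ref{sec:counter} show that switching, consumption and the boundedness hypothesis are all needed.

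\section{Notation}\label{sec:notation}

Fix $T\in(0,\infty)$ and a filtered probability space satisfying the usual conditions, with $\mathscr F_0$ trivial. Processes are indexed by $[0,T]$ and identified up to evanescence. Semimartingales are càdlàg. An \emph{increasing process} is adapted, càdlàg, nondecreasing and null at zero. We write $\xi\cdot Z=\int_0^\cdot\xi\,dZ$, with initial value zero, and $Z^*=\sup_{t\le T}|Z_t|$.

The Émery topology on semimartingales null at zero is given by
\[
\|Z\|=\sup\big\{\E[(\xi\cdot Z)^*\wedge1]:\xi\text{ predictable},\ |\xi|\le1\big\}.
\]
This functional is subadditive, and $\|\xi\cdot Z\|\le\|Z\|$ if $|\xi|\le1$. A set is \emph{Émery-bounded} if $\|\lambda Z\|\to0$ uniformly on it as $\lambda\to0$. We freely use dominated convergence in this topology. We also use the locality of the integral: $\xi\cdot Z$ vanishes on any event on which $\xi$ or $Z$ vanishes identically. For an $\R^d$-valued semimartingale $S$, a predictable $H$ belongs to the space $L(S)$ of integrable processes if and only if $(H\1_{\{|H|\le n\}})\cdot S$ converges in the Émery topology, and the limit is then $H\cdot S$ (see \cite{SC02}).

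A predictable set $N$ is \emph{$S$-null} if $\1_N\cdot S^i=0$ for all $i$. There is a predictable process $\Pi$ of orthogonal projections of $\R^d$ with the following property \cite{CS11}: a predictable $H$ lies in $L(S)$ and has $H\cdot S=0$ if and only if $\{\Pi H\neq0\}$ is $S$-null. Thus $\Pi$ removes redundant positions.

A \emph{clock} is an integrable predictable increasing process $B$. It defines the finite measure $\mu_B(D)=\E[(\1_D\cdot B)_T]$ on predictable sets. It is a clock \emph{for} $Z$ if every $\mu_B$-null set is $Z$-null. Countably many semimartingales always have a common clock, by \cite[Proposition II.2.9]{JS03}. Suppose $B$ is a clock for $Z$ and $Z$ has bounded jumps. Then we define predictable densities $b(Z)$ and $q(Z)$ by requiring that
\[
M=Z-Z_0-b(Z)\cdot B\qquad\text{and}\qquad [Z]-q(Z)\cdot B
\]
be local martingales. The process $q(Z)\cdot B-\langle M\rangle$ is increasing. Up to $\mu_B$-null sets, $b$ is linear and $\sqrt q$ is a seminorm.

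Pointwise limits of semimartingales need not be right-continuous. For a làdlàg process $Y$ put $\Delta^+Y=Y_+-Y$, with the conventions $Y_{0-}=Y_0$ and $Y_{T+}=Y_T$. An optional làdlàg $Y$ is an \emph{optional semimartingale} if $\sum_s|\Delta^+Y_s|<\infty$ and
\[
\wh Y=Y-Y_0-\sum_{0\le s<\cdot}\Delta^+Y_s
\]
is a semimartingale. In that case $\Delta\wh Y=Y-Y_-$, and $Y_+$ is a semimartingale. Itô's formula for $Y_+$ shows that, for $\phi\in C^2$, the process $\phi(Y)$ is an optional semimartingale with
\begin{equation}\label{eq:ito}
\wh{\phi(Y)}=\phi'(Y_-)\cdot\wh Y+\tfrac12\phi''(Y_-)\cdot[\wh Y]^c+\sum_{s\le\cdot}\big(\phi(Y_s)-\phi(Y_{s-})-\phi'(Y_{s-})\Delta\wh Y_s\big).
\end{equation}

A \emph{strong supermartingale} is an optional process which satisfies the supermartingale inequality between any two ordered stopping times. We need Mertens's decomposition in the following form \cite[Appendix I, Theorems 4 and 20]{DM82}.

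\begin{lemma}\label{lem:mertens}
Let $N$ be a strong supermartingale with $|N|$ dominated by an integrable random variable. Then $N$ is an optional semimartingale, $\Delta^+N\le0$, and $\wh N=M-A$ for a martingale $M$ and a predictable increasing process $A$. Moreover $\E[A_T+\sum_s|\Delta^+N_s|]=\E[N_0-N_T]$.
\end{lemma}

\section{Main results}\label{sec:main}

A \emph{selector} is a predictable process $\sigma$ taking finitely many values in $\{0,1,2,\dots\}$. The corresponding \emph{switching} of a sequence $(X^n)_{n\ge1}$ of semimartingales is
\[
X^{[\sigma]}=\sum_{n\ge1}\1_{\{\sigma=n\}}\cdot X^n .
\]
The value $\sigma=0$ means that no process is followed. Our boundedness condition is that switching gives no unbounded profit with bounded risk:
\begin{equation}\label{eq:nup}\tag{NUP}
\big\{X^{[\sigma]}_T:\ X^{[\sigma]}\ge-x\big\}\text{ is bounded in probability for every }x>0.
\end{equation}

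\begin{theorem}\label{thm:main}
Let $(X^n)$ be nonnegative semimartingales satisfying \eqref{eq:nup}, with $\sup_nX^n_0<\infty$. Let $X=\liminf_nX^n$, taken pointwise. Then $X$ is an optional semimartingale and $X_+\le X$. Moreover, given any clock $B^0$, there are selectors $\sigma_k$ and increasing processes $C^k$ such that:
\begin{enumerate}
\item $X^{[\sigma_k]}-C^k\to\wh X$ in the Émery topology;
\item $\mu_{B^0}(\{\sigma_k=0\})\to0$;
\item on $\{\sigma_k\ne0\}$ we have $\sigma_k\ge k$ and $X^{\sigma_k}_-<X_-+1/k$.
\end{enumerate}
\end{theorem}

Since $X$ has right limits, $X_+$ is the Fatou limit of $(X^n)$ whenever that limit exists. Hence the restriction to continuous integrands disappears.

\begin{corollary}\label{cor:all}
Under the hypotheses of Theorem \ref{thm:main}, there are processes $\widetilde X^k$, each a switching of $(X^n)_{n\ge k}$ minus an increasing process, such that
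\[
\int_0^\cdot Y\,d\widetilde X^k\longrightarrow\int_0^\cdot Y\,dX_+
\]
in the Émery topology for every bounded predictable $Y$. The hypotheses hold for every sequence of nonnegative supermartingales with bounded initial values.
\end{corollary}

\begin{proof}
The process $\wh X-(X_+-X_{0+})=-\sum_{0<s\le\cdot}\Delta^+X_s$ is increasing, so it can be added to each $C^k$. For the last claim, a switching of supermartingales is a local supermartingale. If it is bounded below, it is a supermartingale, and Markov's inequality gives \eqref{eq:nup}.
\end{proof}

Condition \eqref{eq:nup} is invariant under equivalent changes of measure. It is not comparable with the hypothesis of \cite{Mel25}. That hypothesis yields convex combinations converging outside an evanescent set, which is impossible for some sequences of nonnegative martingales \cite[Proposition 4.1]{CS16}. For the other direction, see \S\ref{sec:counter}.

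From now on $S$ is an arbitrary $\R^d$-valued semimartingale.

\begin{theorem}[Fatou's lemma for stochastic integrals]\label{thm:fatou}
Let
\[
X^n=x_n+H^n\cdot S-C^n\ge0,
\]
where $(x_n)$ is bounded, $H^n\in L(S)$, and $C^n$ is increasing. Suppose that $(H^n\cdot S)$ satisfies \eqref{eq:nup}. Then there are $H\in L(S)$ and predictable integer-valued processes $n_j\ge j$ such that $\Pi H^{n_j}\to H$ outside an $S$-null set, and
\[
H\cdot S-\liminf_{n\to\infty}X^n\quad\text{is nondecreasing.}
\]
In particular, $\liminf_nX^n\le\liminf_nx_n+H\cdot S$ up to evanescence.
\end{theorem}

We now turn to constraints. Let $\Gamma(\omega,t)\subset\R^d$ be a predictable correspondence with closed values, such that $0\in\Gamma$ and $\Pi\Gamma$ has closed values. Let $\mathscr H$ be the set of $\Gamma$-valued elements of $L(S)$. A \emph{wealth process} is a nonnegative process $x+H\cdot S-C$ with $H\in\mathscr H$ and $C$ increasing. The market $(S,\Gamma)$ satisfies \emph{NUPBR} if, for each $x>0$, the terminal values of wealth processes starting at $x$ are bounded in probability.

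\begin{theorem}\label{thm:hedge}
Suppose that $(S,\Gamma)$ satisfies NUPBR.
\begin{enumerate}
\item \emph{(Closedness.)} The set of pairs $(x,g)$ such that $X_0\le x$ and $X_T\ge g$ for some wealth process $X$ is closed in $\R\times L^0$.
\item \emph{(Optional decomposition.)} A nonnegative adapted càdlàg process $U$ is a wealth process if and only if, for all $s<t$, there is $H\in\mathscr H$ such that $U_s+\int_s^\cdot H\,dS$ is nonnegative on $[s,t]$ and is at least $U_t$ at time $t$.
\item \emph{(Minimal superhedge.)} If a càdlàg process $F$ is dominated by some wealth process, then there is a smallest wealth process dominating it.
\end{enumerate}
\end{theorem}

For $\Gamma=\R^d$, part (1) is the closedness theorem of \cite{DS94,DS98}. Parts (2) and (3) correspond to the theorems of \cite{Kra96} and, for convex $\Gamma$, of \cite{FK97}. In those papers the hypothesis of (2) is expressed dually, by supermartingale inequalities. Part (3) covers American claims, and European claims through $F=g\1_{\{T\}}$.

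Closedness of $\Pi\Gamma$ is the condition found in \cite{CS11}. It is automatic if no position is redundant, if $\Gamma$ is compact, or if $\Gamma$ is a finite union of polyhedra. It cannot be omitted even in one period. Indeed, with integer positions in two assets whose increments are $\zeta$ and $\sqrt2\,\zeta$, for a random sign $\zeta$, part (1) fails at the pair $(1,1+\zeta/2)$.

\begin{proof}[Proof of Theorem \ref{thm:hedge}]
We claim that if $(X^n)$ are wealth processes with bounded initial values and $X=\liminf_nX^n$, then $X_+$ is a wealth process.

Let $H^n\in\mathscr H$ be the strategy of $X^n$. A switching of $(H^n\cdot S)$ is the integral of an element of $\mathscr H$, so NUPBR gives \eqref{eq:nup}. The integrand $H$ of Theorem \ref{thm:fatou} lies in $\Pi\Gamma$ outside an $S$-null set. By Filippov's implicit function theorem \cite[Theorem 14.16]{RW98}, there is a predictable $\Gamma$-valued $H'$ with $\Pi H'=H$ outside that set. Then $H'\in\mathscr H$ and $H'\cdot S-X_+$ is nondecreasing. This proves the claim. Note also that $X_{0+}\le X_0$ and $X_{T+}=X_T$.

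For (1), pass to a subsequence along which the payoffs converge almost surely, and apply the claim to their superhedges.

In (2), necessity is clear. For sufficiency, use the given strategies on the successive intervals of the grid $\{iT2^{-n}\}$, and consume the surplus at the end of each interval. This gives a wealth process $X^n$ which equals $U$ on the grid. So $X=U$ at all grid times, and $X_+=U$ by right-continuity.

For (3), the wealth processes dominating $F$ are stable under finite minima, by Lemma \ref{lem:min} below. Hence some decreasing sequence $(X^n)$ of them converges to their essential infimum at every rational time and at $T$. By right-continuity, $X_+$ dominates $F$ and lies below every other wealth process which does so.
\end{proof}

\section{Proof of main results}\label{sec:proof}

The proof uses order in place of convexity. A lower limit is built from finite minima and two monotone limits. A minimum of two semimartingales is a switching minus an increasing process, so everything depends on monotone limits. Along a monotone sequence, we show that the martingale parts converge in measure with respect to a clock. The drifts need not converge, but at almost every point some of them are almost as large as the drift of the limit. We switch to such a term and consume the excess.

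Several of these ingredients have precedents. Switching on predictable sets appears in \cite{DS94}, and pasting of supersolutions in \cite{DHK13,HKM14}. Convergence in measure of martingale parts along monotone sequences is Peng's idea \cite{Pen99}. We obtain it by a truncation in the style of Boccardo and Murat \cite{BM92}. Lemma \ref{lem:structure} extracts from \eqref{eq:nup} a one-sided version of the quadratic structure condition assumed in \cite{BE13}. The treatment of left limits at predictable times is close to \cite{CS16}.

\subsection{Lemmata}

Until the end of \S\ref{sec:pf1}, we work under the hypotheses of Theorem \ref{thm:main}. Condition \eqref{eq:nup} passes from $(X^n)$ to any sequence of switchings of $(X^n)$. It also survives the subtraction of increasing processes. Note that a stopped switching is a switching.

\begin{lemma}\label{lem:min}
For semimartingales $Y$ and $Y'$, the process
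\[
\1_{\{Y_-\le Y'_-\}}\cdot Y+\1_{\{Y_->Y'_-\}}\cdot Y'-Y\wedge Y'
\]
is nondecreasing.
\end{lemma}

\begin{proof}
Put $Z=Y-Y'$. Up to a constant, the process equals $\max(Z,0)-\1_{\{Z_->0\}}\cdot Z$. This is nondecreasing by the Tanaka--Meyer formula.
\end{proof}

For a level $R>0$, put
\[
\theta=\frac1{4R},\qquad\psi(y)=y-\theta y^2 .
\]
Then $\frac12\le\psi'\le1$ on $[0,R]$. The next lemma takes the place of a deflator.

\begin{lemma}\label{lem:structure}
For each $R>0$ there is a predictable increasing process $V^R$ such that $\psi(X^n\wedge R)-V^R$ is a local supermartingale for every $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:min}, the processes $Y^n=X^n\wedge R$ satisfy \eqref{eq:nup}. Take a common clock $B$ for them, and set
\[
v_m=\max_{n\le m}\big(b(Y^n)-\theta q(Y^n)\big)\vee0,\qquad v=\sup_mv_m .
\]
We first show that $(v\cdot B)_T<\infty$ almost surely.

Fix $m$. Let $\sigma$ pick an index attaining the maximum where $v_m>0$, and let $\sigma=0$ elsewhere. Then $Z=Y^{[\sigma]}$ has jumps bounded by $R$, and $b(Z)=v_m+\theta q(Z)$. Its local martingale part $M$ has jumps bounded by $2R$, and
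\begin{equation}\label{eq:lower}
Z\ge v_m\cdot B+M+\theta\langle M\rangle .
\end{equation}
We have $0\le e^u-1-u\le u^2$ for $|u|\le1$. By Itô's formula, the drift of $e^{-\theta M}$ is therefore $e^{-\theta M_-}\cdot\Lambda$ for a predictable increasing $\Lambda\le\theta^2\langle M\rangle$. Integration by parts shows that $e^{-\theta M-\Lambda}$ is a positive supermartingale. This gives the Freedman-type bound
\[
\Prob\Big(\inf_{t\le T}\big(M_t+\theta\langle M\rangle_t\big)\le-x\Big)\le e^{-\theta x},\qquad x>0 .
\]
Let $Z'$ be $Z$ stopped when it first falls below $-x$. It is a switching of $(Y^n)$, and $Z'\ge-x-R$. By \eqref{eq:lower}, with probability at least $1-e^{-\theta x}$ we have $Z'=Z$ and $(v_m\cdot B)_T\le Z'_T+x$. By \eqref{eq:nup}, $Z'_T$ is bounded in probability uniformly in $m$. Hence $\Prob((v\cdot B)_T=\infty)\le e^{-\theta x}$ for every $x$, as required.

Put $V^R=v\cdot B$. The drift density of $\psi(Y^n)$ is $\psi'(Y^n_-)b(Y^n)-\theta q(Y^n)$. It is at most $v$, because $0\le\psi'\le1$ and $v\ge0$.
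\end{proof}

Being predictable, $V^R$ is locally bounded. Fix $R$ and a stopping time $\tau\le T$ such that the stopped process $V=(V^R)^\tau$ is bounded. Let $\mathscr C$ be the class of optional processes $Y$ with values in $[0,R]$ for which $\psi(Y)-V$ is a strong supermartingale. This class is stable under finite minima and pointwise limits. It therefore contains
\[
\overline X^n=(X^n\wedge R)^\tau\qquad\text{and}\qquad\overline X=\liminf_n\overline X^n=(X\wedge R)^\tau .
\]

\begin{lemma}\label{lem:estimates}
Every $Y\in\mathscr C$ is an optional semimartingale with $\Delta^+Y\le0$. There is a constant $c$, depending only on $R$ and $V$, such that for every $Y\in\mathscr C$ and every clock $B$ for $\wh Y$,
\[
\E\Big[[\wh Y]_T+\big(|b(\wh Y)|\cdot B\big)_T+\sum_s|\Delta^+Y_s|\Big]\le c .
\]
\end{lemma}

\begin{proof}
Put $U=\psi(Y)$. By Lemma \ref{lem:mertens}, $\Delta^+U\le0$ and $\wh U=M-A+V$, with
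\[
\E\Big[A_T+\sum_s|\Delta^+U_s|\Big]\le R+\E V_T .
\]
Applying \eqref{eq:ito} to $U^2$ gives
\[
[\wh U]\le R^2+2R\sum_s|\Delta^+U_s|+2RA_T-2U_-\cdot M .
\]
After localization, this bounds $\E[\wh U]_T$.

The inverse of $\psi:[0,R]\to[0,\psi(R)]$ is smooth, increasing and $2$-Lipschitz. So $Y$ is an optional semimartingale with $2\Delta^+U\le\Delta^+Y\le0$ and $[\wh Y]\le4[\wh U]$. Finally, \eqref{eq:ito} gives
\begin{equation}\label{eq:psi}
\wh{\psi(Y)}=\psi'(Y_-)\cdot\wh Y-\theta[\wh Y].
\end{equation}
Thus the expected variation of the drift of $\wh Y$ is at most $2\,\E\big[A_T+V_T+\theta[\wh Y]_T\big]$.
\end{proof}

\begin{lemma}\label{lem:regular}
The random variable $\Xi=\liminf_n(X^n)^*$ is finite, and $X\le\Xi$. The event $\Omega_{R,\tau}=\{\Xi<R,\ \tau=T\}$ has probability arbitrarily close to one for suitable $R$ and $\tau$. The process $X$ is an optional semimartingale with $X_+\le X$.
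\end{lemma}

\begin{proof}
Stop $X^n-X^n_0$ when $X^n$ first exceeds a given level. The result is a switching bounded below by $-\sup_nX^n_0$. By \eqref{eq:nup}, the variables $(X^n)^*$ are bounded in probability, so $\Xi<\infty$ by Fatou's lemma. Clearly $X\le\Xi$. For the second assertion, choose first $R$ and then $\tau$.

On $\Omega_{R,\tau}$ we have $X=\overline X$. By Lemma \ref{lem:estimates}, $X$ is therefore làdlàg, with nonpositive summable right jumps. The adapted càdlàg process $\wh X$ agrees with semimartingales on events of probability arbitrarily close to one. By the Bichteler--Dellacherie theorem it is a semimartingale.
\end{proof}

Now fix also an integer $k\ge1$ and the clock $B^0$. Call a selector $\sigma$ \emph{allowed} if $\sigma\ge k$ and $X^\sigma_-<X_-+1/k$ on $\{\sigma\neq0\}$. Call a semimartingale $Z$ \emph{attainable on} a predictable set $D$ if, for every $\eps>0$, there are an allowed selector $\sigma$ and an increasing process $C$ with
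\[
\big\|\1_D\cdot(X^{[\sigma]}-C-Z)\big\|<\eps,\qquad\mu_{B^0}\big(D\cap\{\sigma=0\}\big)<\eps .
\]

\begin{lemma}\label{lem:attain}
All sets below are predictable.
\begin{enumerate}
\item If $Z$ is attainable on $D$, $D'\subset D$, and $\1_{D'}\cdot(Z-Z')$ is increasing, then $Z'$ is attainable on $D'$.
\item An Émery limit of processes attainable on $D$ is attainable on $D$.
\item If $Z$ is attainable on each of countably many sets, it is attainable on their union.
\item If $D$ is both $Z$-null and $\mu_{B^0}$-null, then $Z$ is attainable on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add $\1_{D'}\cdot(Z-Z')$ to $C$. Part (2) is the triangle inequality. For (4), take $\sigma=0$ and $C=0$.

In (3), we may assume by (1) that the sets $D_j$ are disjoint. By dominated convergence there is $m$ such that $E=\bigcup_{j>m}D_j$ satisfies $\|\1_E\cdot Z\|<\eps/2$ and $\mu_{B^0}(E)<\eps/2$. For $j\le m$, choose $(\sigma_j,C^j)$ on $D_j$ with tolerance $\eps/(2m)$. Then $\sigma=\sum_{j\le m}\1_{D_j}\sigma_j$ and $C=\sum_{j\le m}\1_{D_j}\cdot C^j$ have the required properties.
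\end{proof}

Define the predictable process
\[
\Theta=\big((X_-+1/k)\wedge R\big)\1_{\llbracket0,\tau\rrbracket}.
\]
Call $Y\in\mathscr C$ \emph{good} if $\wh Y$ is attainable on $\{Y_-<\Theta\}$. The following lemma is the central step.

\begin{lemma}\label{lem:monotone}
The limit $Y$ of an increasing or decreasing sequence $(Y^n)$ of good processes is good.
\end{lemma}

\begin{proof}
We know that $Y\in\mathscr C$. Choose a clock $B$ for $V$, $\wh Y$ and all the $\wh Y^n$, such that $B-B^0$ is increasing. Let $J=\{\Delta B>0\}$, and let $\mu$ be the restriction of $\mu_B$ to the complement of $J$. The process $\1_{J^c}\cdot B$ is continuous, while a làdlàg path has only countably many discontinuities. Therefore
\begin{equation}\label{eq:left}
Y^n_-\to Y_-\qquad\mu\text{-a.e.}
\end{equation}

\smallskip\noindent\emph{Step 1: $q(\wh Y^n-\wh Y)\to0$ in $\mu$-measure.}
Let $W^n=\pm(Y^n-Y)$, with the sign chosen so that $W^n\downarrow0$. Fix $\eps>0$. Take a convex $\phi\in C^2(\R)$ with $\phi(w)=w^2$ for $|w|\le2\eps$ and $|\phi'|\le6\eps$ everywhere. By \eqref{eq:ito}, the process
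\[
L^n=\wh{\phi(W^n)}-\phi'(W^n_-)\cdot\wh W^n
\]
is increasing, and $dL^n=d[\wh W^n]$ on $\{W^n_-\le2\eps,\ W^n\le2\eps\}$. By Lemma \ref{lem:estimates}, the martingale part of $\wh W^n$ is square-integrable, and
\[
\E L^n_T\le6\eps\,\E\Big[R+\sum_s|\Delta^+W^n_s|+\big(|b(\wh W^n)|\cdot B\big)_T\Big]\le c'\eps ,
\]
where $c'=6(R+2c)$.

Fix $j$, and set $D=\{W^j_-\le\eps\}\setminus J$ and $O=D\cap\{W^j>2\eps\}$. On $O$ we have $\Delta\wh W^j>\eps$. So the expected number of times in $O$ is at most $\eps^{-2}\E[\wh W^j]_T<\infty$. For $n\ge j$, monotonicity gives $W^n_-\le\eps$ and $W^n\le2\eps$ on $D\setminus O$. Since $D$ is predictable, it follows that
\begin{equation}\label{eq:energy}
\int_Dq(\wh W^n)\,d\mu=\E\big[(\1_D\cdot[\wh W^n])_T\big]\le c'\eps+\E\sum_s\1_O(s)\,(W^n_s-W^n_{s-})^2 .
\end{equation}
The predictable set $\{W^n_-\not\to0\}\setminus J$ is $\mu_B$-null by \eqref{eq:left}. Hence $\wh W^j$ does not jump on it, and its intersection with $O$ is evanescent. Thus both $W^n$ and $W^n_-$ tend to zero on $O$. By dominated convergence, the last term of \eqref{eq:energy} tends to zero. For every $\delta>0$ we obtain
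\[
\limsup_{n\to\infty}\mu\big(q(\wh W^n)>\delta\big)\le c'\eps/\delta+\mu(W^j_->\eps).
\]
Let $j\to\infty$ and then $\eps\to0$. This completes Step 1.

Passing to a subsequence, which is still monotone, we may assume that
\begin{equation}\label{eq:q}
q(\wh Y^n-\wh Y)\to0,\quad\text{and hence}\quad q(\wh Y^n)\to q(\wh Y),\qquad\mu\text{-a.e.}
\end{equation}

\smallskip\noindent\emph{Step 2: $\limsup_nb(\wh Y^n)\ge b(\wh Y)$ holds $\mu$-a.e.}
Put $N^n=\psi(Y^n)-V$ and $N=\psi(Y)-V$. Let $a^n=-b(\wh N^n)$ and $a=-b(\wh N)$. These densities are nonnegative and $\mu_B$-integrable by Lemma \ref{lem:mertens}.

Let $\alpha^j=\inf_{n\ge j}a^n$. For $n\ge j$, the process $N^n+\alpha^j\cdot B$ is a martingale minus an integrable nondecreasing process, so it is a strong supermartingale. By bounded convergence at stopping times, $N+\alpha^j\cdot B$ is one too. By Lemma \ref{lem:mertens}, the drift of $\wh N+\alpha^j\cdot B$ is then nonincreasing; that is, $\alpha^j\le a$. Hence $\liminf_na^n\le a$ holds $\mu_B$-a.e. By \eqref{eq:psi}, this reads
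\[
\limsup_{n\to\infty}\Big(\psi'(Y^n_-)\,b(\wh Y^n)-\theta q(\wh Y^n)\Big)\ge\psi'(Y_-)\,b(\wh Y)-\theta q(\wh Y).
\]
The claim now follows from \eqref{eq:left}, \eqref{eq:q} and $\psi'\ge\frac12$.

\smallskip\noindent\emph{Step 3: $\wh Y$ is attainable on $E=\{Y_-<\Theta\}\setminus J$.}
Fix $\eps>0$. By \eqref{eq:left}, \eqref{eq:q} and Step 2, the predictable sets
\[
E\cap\{Y^n_-<\Theta\}\cap\{q(\wh Y^n-\wh Y)\le\eps^2\}\cap\{b(\wh Y^n-\wh Y)\ge-\eps\},\qquad n\ge1,
\]
cover $E$ up to a $\mu_B$-null set. Shrink them to disjoint predictable sets $D_n$ with the same union. Let $M^n$ be the martingale part of $\wh Y^n-\wh Y$. The martingales $\1_{D_n}\cdot M^n$ are orthogonal, so their sum $M^{(\eps)}$ converges in $L^2$, with $\E[(M^{(\eps)}_T)^2]\le\eps^2\,\E B_T$. Put
\[
Z^{(\eps)}=\wh Y+M^{(\eps)}-\eps B .
\]
For each $n$, the process
\[
\1_{D_n}\cdot(\wh Y^n-Z^{(\eps)})=\Big(\1_{D_n}\big(b(\wh Y^n-\wh Y)+\eps\big)\Big)\cdot B
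\]
is increasing. Since $Y^n$ is good, $Z^{(\eps)}$ is attainable on $D_n$ by Lemma \ref{lem:attain}(1). By parts (3) and (4) of that lemma, it is attainable on $E$. As $\eps\to0$ we have $Z^{(\eps)}\to\wh Y$ in the Émery topology, and part (2) applies.

\smallskip\noindent\emph{Step 4: $\wh Y$ is attainable on $\{Y_-<\Theta\}\cap J$.}
The set $J$ is covered by the graphs of countably many predictable times with values in $(0,T]$. It suffices to treat one such time $\rho$. We first check that
\begin{equation}\label{eq:pred}
\lim_nY^n_{\rho-}\le Y_{\rho-}\qquad\text{a.s.}
\end{equation}
This is clear if $(Y^n)$ increases. If $(Y^n)$ decreases, let $(\rho_i)$ announce $\rho$. Then $\E N^n_{\rho-}\le\E N^n_{\rho_i}$. Letting $n\to\infty$ and then $i\to\infty$ gives $\E[\lim_nN^n_{\rho-}]\le\E N_{\rho-}$. Since $N^n_{\rho-}\ge N_{\rho-}$, we get $\lim_nN^n_{\rho-}=N_{\rho-}$, which proves \eqref{eq:pred}.

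By \eqref{eq:pred}, the sets $E_j=\llbracket\rho\rrbracket\cap\bigcap_{n\ge j}\{Y^n_-<\Theta\}$ cover $\llbracket\rho\rrbracket\cap\{Y_-<\Theta\}$, and $\lim_n\Delta\wh Y^n_\rho\ge\Delta\wh Y_\rho$. For $n\ge j$, the process
\[
\big(\Delta\wh Y^n_\rho\wedge\Delta\wh Y_\rho\big)\1_{\llbracket\rho,T\rrbracket}
\]
is attainable on $E_j$ by Lemma \ref{lem:attain}(1). It converges to $\1_{\llbracket\rho\rrbracket}\cdot\wh Y$ in the Émery topology. So $\wh Y$ is attainable on each $E_j$. Lemma \ref{lem:attain}(3) now completes this step and, together with Step 3, the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:pf1}

\begin{proof}
The assertions about the regularity of $X$ are in Lemma \ref{lem:regular}. Fix $k$. Choose $R$ and $\tau$ so that
\begin{equation}\label{eq:choice}
\E\big[(1+B^0_T)\1_{\Omega\setminus\Omega_{R,\tau}}\big]<1/k .
\end{equation}

Each $\overline X^n$ with $n\ge k$ is good. Indeed, let $D=\{\overline X^n_-<\Theta\}$. Then $D\subset\llbracket0,\tau\rrbracket$, and $X^n_-<(X_-+1/k)\wedge R$ on $D$. So the selector $n\1_D$ is allowed, and $\1_D\cdot(X^n-\overline X^n)$ is increasing by Lemma \ref{lem:min}.

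Next, the minimum of two good càdlàg processes $Y$ and $Y'$ is good. By Lemmas \ref{lem:min} and \ref{lem:attain}(1), it is attainable on $\{Y_-\le Y'_-,\ Y_-<\Theta\}$ and on $\{Y'_-<Y_-,\ Y'_-<\Theta\}$. The union of these sets is $\{(Y\wedge Y')_-<\Theta\}$.

By Lemma \ref{lem:monotone}, $\inf_{n\ge m}\overline X^n$ is therefore good for each $m\ge k$. A second application shows that $Y=\overline X$ is good.

Let $D=\{Y_-<\Theta\}$. Take $\sigma$ and $C$ from the definition of attainability of $\wh Y$ on $D$, with $\eps=1/k$. Put $\sigma_k=\sigma\1_D$ and $C^k=\1_D\cdot C$. Then $\sigma_k$ is allowed, which is assertion (3). The set $D$ contains $\Omega_{R,\tau}\times[0,T]$, so $\1_D\cdot\wh Y=\wh X$ on $\Omega_{R,\tau}$. By \eqref{eq:choice} and locality,
\[
\big\|X^{[\sigma_k]}-C^k-\wh X\big\|<2/k,\qquad\mu_{B^0}(\{\sigma_k=0\})<2/k .
\]
This gives assertions (1) and (2).
\end{proof}

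\subsection{The proof of Theorem \ref{thm:fatou}}

We use the random subsequence lemma of \cite{KS01}, on the predictable $\sigma$-algebra. It says that a pointwise bounded sequence of measurable $\R^d$-valued maps converges at every point along some strictly increasing sequence of measurable indices.

\begin{proof}
Replacing $H^n$ by $\Pi H^n$ changes no integral, so assume $H^n=\Pi H^n$. Put $H^0=0$. The sequence $(X^n)$ satisfies \eqref{eq:nup}. Apply Theorem \ref{thm:main} with a clock $B^0$ for $S$, and let $X=\liminf_nX^n$ and $K^k=H^{\sigma_k}$. After passing to a subsequence, we have increasing processes $G^k$ such that
\[
Z^k=K^k\cdot S-G^k,\qquad\|Z^k-\wh X\|\le2^{-k},\qquad\mu_{B^0}(\{\sigma_k=0\})\le2^{-k}.
\]
Since $\Delta(H^n\cdot S)\ge\Delta X^n\ge-X^n_-$, assertion (3) of Theorem \ref{thm:main} gives
\begin{equation}\label{eq:jumps}
\Delta(K^k\cdot S)\ge-X_--1 .
\end{equation}

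\smallskip\noindent\emph{Step 1: bounds which are uniform over switchings.}
Let $\nu$ range over the selectors with $\nu\ge1$. Then $K^\nu\cdot S=Z^{[\nu]}+G^{[\nu]}$. If $\nu\ge j$ and $0<\lambda\le1$, subadditivity gives
\begin{equation}\label{eq:uniform}
\big\|\lambda(Z^{[\nu]}-\wh X)\big\|\le\sum_{k\ge j}\big\|\lambda(Z^k-\wh X)\big\|\le2^{1-j}.
\end{equation}
The sum tends to zero as $\lambda\to0$. So the family $\{Z^{[\nu]}\}$ is Émery-bounded, and its maximal functions are bounded in probability.

Given $\delta>0$, choose $x$ with $\Prob(\Xi>x)\le\delta$ and $\Prob((Z^{[\nu]})^*>x)\le\delta$ for all $\nu$; here $\Xi$ is as in Lemma \ref{lem:regular}. Let $P^\nu$ be the process $(\1_{\{X_-\le x\}}K^\nu)\cdot S$, stopped when it first falls below $-x$. It is a switching of $(H^n\cdot S)$, and $P^\nu\ge-2x-1$ by \eqref{eq:jumps}. By \eqref{eq:nup}, the variables $P^\nu_T$ are bounded in probability. With probability at least $1-2\delta$ we have $P^\nu=K^\nu\cdot S$ and $G^{[\nu]}_T\le P^\nu_T+x$. Therefore
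\begin{equation}\label{eq:G}
\{G^{[\nu]}_T\}\text{ is bounded in probability.}
\end{equation}
Since the $G^{[\nu]}$ are increasing, it follows that $\{K^\nu\cdot S\}$ is Émery-bounded.

\smallskip\noindent\emph{Step 2: the set $E=\{\sup_k|K^k|=\infty\}$ is $S$-null.}
By the random subsequence lemma, there are predictable indices $\nu_j\ge1$ such that, on $E$, we have $|K^{\nu_j}|\ge j$ and the unit vectors $h^j=K^{\nu_j}/|K^{\nu_j}|$ converge to some $h$. Put $h^j=h=0$ outside $E$. For all $j$ and $m$,
\[
\big\|(\1_{\{\nu_j\le m\}}h^j)\cdot S\big\|\le\big\|j^{-1}(K^{\nu_j\wedge m}\cdot S)\big\|\le\sup_\nu\big\|j^{-1}(K^\nu\cdot S)\big\| .
\]
Let $m\to\infty$ and then $j\to\infty$. Dominated convergence and Step 1 give $h\cdot S=0$. But $\Pi h=h\ne0$ on $E$, so $E$ is $S$-null.

\smallskip\noindent\emph{Step 3: the limit.}
Redefine every $K^k$ to be zero on $E$; this changes no integral. The sequence $(K^k)$ is now pointwise bounded. Choose new predictable indices $\nu_j\ge j$ such that $K^{\nu_j}$ converges everywhere, and call the limit $H$. By the Borel--Cantelli lemma, outside an $S$-null set we have $\sigma_k\ge k$ for all large $k$. So the indices $n_j=\sigma_{\nu_j}\vee j$ satisfy $H^{n_j}\to H$ outside an $S$-null set.

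The sets $D_m=\{\sup_k|K^k|\le m\}$ increase to $\Omega\times[0,T]$. Fix $m$. By dominated convergence, there are integers $l_j\ge j$ such that the selectors $\nu'_j=\nu_j\wedge l_j$ satisfy $(\1_{D_m}K^{\nu'_j})\cdot S\to(\1_{D_m}H)\cdot S$. Together with \eqref{eq:uniform}, this gives
\[
\1_{D_m}\cdot G^{[\nu'_j]}\longrightarrow A^m:=(\1_{D_m}H)\cdot S-\1_{D_m}\cdot\wh X
\]
in the Émery topology. So each $A^m$ is increasing, and by \eqref{eq:G} the sequence $(A^m_T)$ is bounded in probability. Since $A^m=\1_{D_m}\cdot A^{m+1}$, the $A^m$ converge in variation to a finite increasing process $A$ with $\1_{D_m}\cdot A=A^m$.

The semimartingale $Z=\wh X+A$ thus satisfies $\1_{D_m}\cdot Z=(\1_{D_m}H)\cdot S$ for every $m$. Integrating $\1_{\{|H|\le r\}}$ and letting $m\to\infty$ yields
\[
(H\1_{\{|H|\le r\}})\cdot S=\1_{\{|H|\le r\}}\cdot Z .
\]
The right side converges to $Z$ as $r\to\infty$. Hence $H\in L(S)$ and $H\cdot S=\wh X+A$. Finally,
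\[
X_0+H\cdot S-X=A-\sum_{0\le s<\cdot}\Delta^+X_s ,
\]
which is nondecreasing because $\Delta^+X\le0$.
\end{proof}

\section{Necessity of switching, consumption and boundedness}\label{sec:counter}

We first show that the form of our conclusions cannot be simplified. Parts (1) and (3) below adapt the example in \cite[Theorem 2]{Mel25}.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item In Corollary \ref{cor:all}, switchings cannot be replaced by convex combinations, even for bounded supermartingales.
\item In Theorem \ref{thm:main}, the processes $C^k$ cannot be omitted. In Theorem \ref{thm:fatou}, the indices $n_j$ cannot be taken constant, and not every cluster point of $(H^n)$ can serve as $H$.
\item Corollary \ref{cor:all} fails without \eqref{eq:nup}, even for processes of uniformly bounded variation.
\item Fix $S$. The conclusion of Theorem \ref{thm:fatou} holds for every sequence $X^n=1+H^n\cdot S\ge0$ if and only if $(S,\R^d)$ satisfies NUPBR.
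\end{enumerate}
\end{theorem}

\begin{proof}
In (1)--(3) take $T=2$.

For (1), let $X^n=\1_{[0,1+1/n)}$, so that $X_+=\1_{[0,1)}$. Let $Y=\1_{(1,2]}$. Then $Y\cdot X_+=0$. However, $(Y\cdot Z)_2\le-1$ whenever $Z$ is a convex combination of the $X^n$ minus an increasing process.

For (2), let $S_t=-t$, and let $H^n_t\in\{0,1\}$ be the $n$th binary digit of $t$ after the point. Then $X^n=2+H^n\cdot S$ converges to $2-t/2$. For every selector, the derivative of $X^{[\sigma]}-\wh X$ is $\pm\frac12$, so $\|X^{[\sigma]}-\wh X\|=1$. No ordinary subsequence of $(H^n)$ converges almost everywhere. The cluster points are $0$ and $1$, and the choice $H=1$ violates the conclusion of Theorem \ref{thm:fatou}.

For (3), let $X^n=\1_{[1+1/n,2]}$. This sequence satisfies the hypothesis of \cite{Mel25}. Its Fatou limit jumps by one at time $1$. A switching minus an increasing process never jumps upwards at that time.

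In (4), sufficiency follows from Theorem \ref{thm:fatou}. If NUPBR fails, then by \cite[Proposition 1]{Kar10} some nonzero $g\ge0$ is superhedged by nonnegative wealth processes from every positive initial capital. By scaling, there are $X^n=1+H^n\cdot S\ge0$ with $X^n_T\ge ng$. Then $\liminf_nX^n_T=\infty$ on $\{g>0\}$.
\end{proof}

Finally, Theorem \ref{thm:hedge} covers markets which convexification destroys.

\begin{theorem}
There is a market $(S,\Gamma)$ satisfying the hypotheses of Theorem \ref{thm:hedge} such that $(S,\mathrm{co}\,\Gamma)$ admits arbitrarily large riskless profits from zero capital.
\end{theorem}

\begin{proof}
Let $\beta$ be a Brownian motion and $S_t=(t+\beta_t,\ t-\beta_t)$. Here $\Pi$ is the identity. Let $\Gamma=\{h\in\R^2_+:h_1h_2=0\}$, so that only one asset may be held at a time. A wealth process without consumption satisfies $dX=\eta\,d\beta+|\eta|\,dt$ for some predictable $\eta$. With $u=|\eta|/(1+X)$, the drift of $\log(1+X)$ is $u-u^2/2\le\frac12$. Hence
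\[
\E\log(1+X_T)\le\log(1+X_0)+T/2,
\]
and NUPBR holds. On the other hand, the constant position $(m,m)\in\mathrm{co}\,\Gamma$ earns $2mt$ for every $m>0$.
\end{proof}

\end{document}
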